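\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{{\bm{n}}}
\newcommand{\e}{{\bm{e}}}
\newcommand{\bL}{\bm{\Lambda}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Szeg\H{o} Recurrence and Christoffel--Darboux Formula]
{A Short Proof of the Szeg\H{o} Recurrence and the Christoffel--Darboux Formula
for Multiple Orthogonal Polynomials on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozhan and Vaktn\"as found Szeg\H{o} recurrences and a Christoffel--Darboux
formula for multiple orthogonal polynomials on the unit circle. We show that
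both of their type II recurrences and their Christoffel--Darboux formula are
special cases of one elementary expansion. The proof of the Christoffel--Darboux
formula uses neither recurrences nor compatibility conditions, and it needs
fewer normality assumptions.
\end{abstract}
\maketitle

\section{Introduction}

Two basic identities for multiple orthogonal polynomials on the real line are
the Christoffel--Darboux formula of Daems and Kuijlaars~\cite{DK04} and the
nearest neighbour recurrence. Van Assche~\cite{VA} showed how to deduce the
first from the second. On the unit circle, multiple orthogonality goes back to
M\'inguez Ceniceros and Van Assche~\cite{MVA} (see also~\cite{CDO}), and the
counterparts of these two identities are due to Kozhan and
Vaktn\"as~\cite{KV}. The purpose of this note is to prove their results in a
simpler way.

Let us recall the setting. Fix probability measures $\mu_1,\dots,\mu_r$ on the
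unit circle and put $\ip{f,g}_j=\int f\bar g\,d\mu_j$. For
$\n=(n_1,\dots,n_r)\in\Z_+^r$, where $\Z_+=\{0,1,2,\dots\}$, let
$|\n|=n_1+\dots+n_r$. The type II and type II$^*$ polynomials have degree at
most $|\n|$ and are defined by requiring, for all $j$,
\begin{align}
\Phi_\n(z)&=z^{|\n|}+\cdots, & \ip{\Phi_\n,z^p}_j&=0, \quad 0\le p\le n_j-1,
\label{eq:II}\\
\Phi^*_\n(0)&=1, & \ip{\Phi^*_\n,z^p}_j&=0, \quad 1\le p\le n_j.
\label{eq:IIstar}
\end{align}
They exist and are unique when $\n$ is normal (see Section~\ref{s:normality}).
Let $\e_1,\dots,\e_r$ be the standard unit vectors. The recurrences
of~\cite[Thm~3.1]{KV} read
\begin{align}
\Phi_\n&=\alpha_\n\Phi_\n^*+\sum_{j=1}^r\rho_{\n,j}\,z\Phi_{\n-\e_j},
\label{eq:rec1}\\
\Phi^*_\n&=\Phi^*_{\n-\e_k}+\beta_\n\, z\Phi_{\n-\e_k}.
\label{eq:rec2}
\end{align}
For $r=1$ these are the classical inverse and direct Szeg\H{o} recurrences.
The Christoffel--Darboux formula of~\cite[Thm~6.1]{KV} involves also the type I
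and type I$^*$ vectors $\bL_\n$ and $\bL_\n^*$. Call
$\bm0=\n_0,\n_1,\dots,\n_N=\n$ a path if every $\n_{k+1}-\n_k$ is one of the
$\e_j$. Along a path,
\begin{multline}\label{eq:CD}
(1-z\bar\zeta)\sum_{k=0}^{N-1}\Phi_{\n_k}(z)\overline{\bL_{\n_{k+1}}(\zeta)}\\
=\Phi_\n^*(z)\overline{\bL_\n^*(\zeta)}
-\sum_{j=1}^r\rho_{\n,j}\,z\Phi_{\n-\e_j}(z)\overline{\bL_{\n+\e_j}(\zeta)}.
\end{multline}

In~\cite{KV}, relation~\eqref{eq:rec1} comes from a rank count, a linear
independence argument, and a criterion for normality of neighbouring indices,
and~\eqref{eq:rec2} is proved separately. Formula~\eqref{eq:CD} is obtained by
telescoping, in the manner of~\cite{VA}. This takes both type II recurrences,
both type I recurrences, two compatibility relations for the polynomials, and a
partial difference equation for the coefficients. The recent extension to
Laurent polynomials~\cite{KV26} follows the same route. Formulas of a different
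shape, for mixed Laurent orthogonality on the step-line, are given
in~\cite{HM}, and~\cite{GKM} expresses the kernel in~\eqref{eq:CD} through
ordinary orthogonal polynomials.

Our proof rests on a single expansion, Lemma~\ref{lem:main}, which is read off
from the definition of normality. Applied to the three polynomials
\[
\Phi_\n,\qquad \Phi^*_{\n-\e_k},\qquad (1-z\bar\zeta)K(z),
\]
where $K$ is a component of the sum on the left of~\eqref{eq:CD}, it gives
\eqref{eq:rec1}, \eqref{eq:rec2}, and~\eqref{eq:CD}, respectively. None of the
three is used in proving another. Moreover, \cite{KV} assumes
for~\eqref{eq:CD} that the neighbours of all points of the path are normal,
while we need this only at the endpoint.

Several ingredients are borrowed. Subtracting a multiple of $\Phi_\n^*$ and
dividing by $z$ is also the first step in~\cite{KV}. Working from the
reproducing property of the kernel, rather than from a recurrence, is a known
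approach to Christoffel--Darboux formulas: see Simon~\cite{Simon} for one
measure, and~\cite{DK07,AFM} for several measures on the real line, where it is
combined with a Riemann--Hilbert problem and with a Gauss--Borel factorization,
respectively. For $r=1$ the orthogonality relations of $(1-z\bar\zeta)K$ are
classical; see, e.g., \cite[Lemma~2.2]{BMSV}. Lastly, in matrix language
\eqref{eq:CD} is a Gohberg--Semencul type formula for the inverse of a striped
Toeplitz matrix, and our argument is a polynomial form of the displacement idea
behind such formulas; see~\cite{KVM,LS}. What we add is the observation that one
expansion produces all three identities, with the same coefficients. No result
from these papers is needed below.

Section~\ref{s:normality} contains the definitions and the expansion. The
type II recurrences are proved in Section~\ref{s:II} and the
Christoffel--Darboux formula in Section~\ref{s:CD}. For completeness,
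Section~\ref{s:I} recovers the type I recurrences.

\section{Normality}\label{s:normality}

Throughout, $N=|\n|$, and $\cP_N$ is the space of polynomials of degree less
than $N$. We call the $N$ numbers
\[
\ip{P,z^p}_j,\qquad 0\le p\le n_j-1,\quad 1\le j\le r,
\]
the \emph{$\n$-coordinates} of $P$. The index $\n$ is \emph{normal} if the map
$\cP_N\to\C^N$ that sends a polynomial to its $\n$-coordinates is a bijection.
In the monomial basis this map is the moment matrix $M_\n$ of~\cite{KV}, so
this is the usual condition $\det M_\n\ne0$. The index $\bm0$ is normal. Since
the measures live on the unit circle,
\begin{equation}\label{eq:shift}
\ip{zf,zg}_j=\ip{f,g}_j .
\end{equation}

Let $\n$ be normal. If we write $\Phi_\n=z^N+R$ or $\Phi_\n^*=1+zR$ with
$R\in\cP_N$, then \eqref{eq:II} or~\eqref{eq:IIstar} just prescribes the
$\n$-coordinates of $R$. Hence both polynomials exist and are unique. We put
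\[
\alpha_\n=\Phi_\n(0),\qquad
\beta_\n=\text{the $z^N$-coefficient of }\Phi_\n^*,\qquad
h_{\n,j}=\ip{\Phi_\n,z^{n_j}}_j .
\]

For $n_j>0$, let $Q_{\n,j}\in\cP_N$ be the polynomial with
$\ip{Q_{\n,j},z^{n_j-1}}_j=1$ and with all other $\n$-coordinates equal to
zero. If $\n-\e_j$ is normal as well, then
\begin{equation}\label{eq:Q}
\Phi_{\n-\e_j}=h_{\n-\e_j,j}\,Q_{\n,j},
\end{equation}
because the two sides lie in $\cP_N$ and have the same $\n$-coordinates. In
particular $h_{\n-\e_j,j}\neq0$. Setting $\rho_{\n,j}=h_{\n,j}/h_{\n-\e_j,j}$,
we get
\begin{equation}\label{eq:rho}
h_{\n,j}\,Q_{\n,j}=\rho_{\n,j}\,\Phi_{\n-\e_j}.
\end{equation}
For $n_j=0$ we take $Q_{\n,j}$, $\Phi_{\n-\e_j}$, and $\rho_{\n,j}$ to be zero,
so that~\eqref{eq:rho} remains true.

\begin{lem}\label{lem:main}
Let $\n$ be normal. Suppose that $\deg P\le N$ and that $\ip{P,z^p}_j=0$ for
$1\le p\le n_j-1$ and all $j$. Then
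\begin{equation}\label{eq:main}
P=P(0)\,\Phi_\n^*+\sum_{j=1}^r\ip{P,z^{n_j}}_j\;zQ_{\n,j}.
\end{equation}
\end{lem}

\begin{proof}
Write $P=P(0)\Phi_\n^*+zR$ with $R\in\cP_N$. By~\eqref{eq:shift}
and~\eqref{eq:IIstar}, the $\n$-coordinates of $R$ are
$\ip{R,z^p}_j=\ip{P,z^{p+1}}_j$, and these vanish unless $p=n_j-1$. Hence
$R=\sum_j\ip{P,z^{n_j}}_j\,Q_{\n,j}$.
\end{proof}

\section{Recurrences of Type II}\label{s:II}

\begin{thm}[{\cite[Thm~3.1]{KV}}]\label{thm:II}
Let $\n$ be normal.
\begin{itemize}
\item[(i)] If $\n-\e_j$ is normal for every $j$ with $n_j>0$,
then~\eqref{eq:rec1} holds.
\item[(ii)] If $n_k>0$ and $\n-\e_k$ is normal, then~\eqref{eq:rec2} holds.
\end{itemize}
\end{thm}

\begin{rem}
By its definition, $\beta_\n$ does not depend on $k$. Our coefficients agree
with those of~\cite{KV}, since the recurrences leave no choice. Indeed, setting
$z=0$ in~\eqref{eq:rec1} determines $\alpha_\n$, applying
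$\ip{\,\cdot\,,z^{n_j}}_j$ determines $\rho_{\n,j}$ when $n_j>0$, and the
$z^N$-coefficient of~\eqref{eq:rec2} determines $\beta_\n$.
\end{rem}

\begin{proof}
(i) Take $P=\Phi_\n$ in Lemma~\ref{lem:main} and use~\eqref{eq:rho}.

(ii) Take $P=\Phi^*_{\n-\e_k}$. The terms with $j\ne k$ in~\eqref{eq:main}
vanish, so~\eqref{eq:Q} gives $\Phi^*_{\n-\e_k}=\Phi_\n^*+cz\Phi_{\n-\e_k}$ for
a constant $c$. The $z^N$-coefficients show that $c=-\beta_\n$.
\end{proof}

\section{The Christoffel--Darboux Formula}\label{s:CD}

Let $\cV_\n$ be the space of vectors of polynomials $\bm A=(A_1,\dots,A_r)$
with $\deg A_j<n_j$. For a polynomial $P$ and any vector of polynomials
$\bm A$, write
\[
[P,\bm A]=\sum_{j=1}^r\ip{P,A_j}_j .
\]
This is linear in $P$ and conjugate linear in $\bm A$. Normality of $\n$ says
that the pairing is non-degenerate on $\cP_N\times\cV_\n$, and the
orthogonality in~\eqref{eq:II} says that $[\Phi_\n,\bm A]=0$ for all
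$\bm A\in\cV_\n$. For normal $\n$, the type I and type I$^*$ vectors are the
unique $\bL_\n,\bL_\n^*\in\cV_\n$ such that
\begin{equation}\label{eq:I}
[P,\bL_\n]=\text{the $z^{N-1}$-coefficient of }P,\qquad
[P,\bL^*_\n]=P(0)
\end{equation}
for all $P\in\cP_N$. Taking monomials for $P$ gives the orthogonality relations
and the normalizations used in~\cite{KV}. In particular
$\bL_{\bm0}=\bL^*_{\bm0}=\bm0$.

For normal $\n$, $\zeta\in\C$, and $1\le m\le r$, let
$K=K_{\n,m}(\,\cdot\,,\zeta)\in\cP_N$ be the polynomial with $\n$-coordinates
$\ip{K,z^p}_j=\delta_{jm}\bar\zeta^{\,p}$. Equivalently,
\begin{equation}\label{eq:K}
[K,\bm A]=\overline{A_m(\zeta)},\qquad \bm A\in\cV_\n .
\end{equation}
Put $\bm K_\n=(K_{\n,1},\dots,K_{\n,r})$.

\begin{thm}[{cf.~\cite[Thm~6.1]{KV}}]\label{thm:CD}
Let $\n$ be normal.
\begin{itemize}
\item[(i)] If $\bm0=\n_0,\dots,\n_N=\n$ is a path of normal indices, then
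\[
\bm K_\n(z,\zeta)=\sum_{k=0}^{N-1}\Phi_{\n_k}(z)\overline{\bL_{\n_{k+1}}(\zeta)}.
\]
\item[(ii)] If those of the indices $\n\pm\e_j$ that lie in $\Z_+^r$ are
normal, then
\begin{equation}\label{eq:CDK}
(1-z\bar\zeta)\bm K_\n(z,\zeta)=\Phi_\n^*(z)\overline{\bL_\n^*(\zeta)}
-\sum_{j=1}^r\rho_{\n,j}\,z\Phi_{\n-\e_j}(z)\overline{\bL_{\n+\e_j}(\zeta)}.
\end{equation}
\end{itemize}
Under both hypotheses, the Christoffel--Darboux formula~\eqref{eq:CD} therefore
holds.
\end{thm}

\begin{proof}
Fix $\zeta$ and $m$, and let $K$ be as in~\eqref{eq:K}.

(i) We have $[\Phi_{\n_k},\bL_{\n_{l+1}}]=\delta_{kl}$. For $k\le l$ this
is~\eqref{eq:I}, and for $k>l$ it holds because
$\bL_{\n_{l+1}}\in\cV_{\n_k}$. So when $K$ is expanded in the basis
$\Phi_{\n_0},\dots,\Phi_{\n_{N-1}}$ of $\cP_N$, the coefficient of
$\Phi_{\n_k}$ is
$[K,\bL_{\n_{k+1}}]=\overline{\Lambda_{\n_{k+1},m}(\zeta)}$.

(ii) Let $P=(1-z\bar\zeta)K$, so that $\deg P\le N$. By~\eqref{eq:I}
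and~\eqref{eq:K},
\[
P(0)=K(0)=[K,\bL_\n^*]=\overline{\Lambda^*_{\n,m}(\zeta)}.
\]
By~\eqref{eq:shift}, for $1\le p\le n_j$,
\begin{equation}\label{eq:diff}
\ip{P,z^p}_j=\ip{K,z^p}_j-\bar\zeta\,\ip{K,z^{p-1}}_j
=\ip{K,z^p}_j-\delta_{jm}\bar\zeta^{\,p}.
\end{equation}
This is zero for $p<n_j$, so Lemma~\ref{lem:main} applies to $P$.

It remains to evaluate~\eqref{eq:diff} at $p=n_j>0$. If $\kappa$ is the
$z^{n_j}$-coefficient of $\Lambda_{\n+\e_j,j}$, then
$1=[\Phi_\n,\bL_{\n+\e_j}]=\bar\kappa\,h_{\n,j}$. Hence the vector
\[
\bm A=z^{n_j}\e_j-\overline{h_{\n,j}}\,\bL_{\n+\e_j}
\]
lies in $\cV_\n$. Also $[K,\bL_{\n+\e_j}]=0$ by~\eqref{eq:I}, as $\deg K<N$.
Thus~\eqref{eq:K} gives
\[
\ip{K,z^{n_j}}_j=[K,\bm A]
=\delta_{jm}\bar\zeta^{\,n_j}-h_{\n,j}\overline{\Lambda_{\n+\e_j,m}(\zeta)},
\]
that is, $\ip{P,z^{n_j}}_j=-h_{\n,j}\overline{\Lambda_{\n+\e_j,m}(\zeta)}$. In
view of~\eqref{eq:rho}, the expansion~\eqref{eq:main} of $P$ is now the $m$-th
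component of~\eqref{eq:CDK}.
\end{proof}

\begin{rem}
Our hypotheses are strictly weaker than those of~\cite[Thm~6.1]{KV}. Take
$r=2$, $d\mu_1=d\theta/2\pi$, and
\[
d\mu_2=\big(1+\tfrac14\cos2\theta+\tfrac12\cos3\theta+\tfrac14\cos4\theta\big)
\frac{d\theta}{2\pi}.
\]
The moments $c_k=\int z^k\,d\mu_2$ satisfy
$(c_1,c_2,c_3,c_4)=(0,\frac18,\frac14,\frac18)$, and
$\det M_\n=\det(c_{n_1+q-p})_{0\le p,q<n_2}$. The path
$(0,0),(1,0),(2,0),(3,0),(3,1)$ and the four neighbours of $(3,1)$ are normal,
so~\eqref{eq:CD} holds along this path. However, the neighbour $(1,1)$ of
$(1,0)$ is not normal.
\end{rem}

\section{Recurrences of Type I}\label{s:I}

The type I recurrences, on which the original proof of~\eqref{eq:CD} depends,
now take only a few lines.

\begin{thm}[{\cite[Thm~4.3]{KV}}]\label{thm:I}
Let $\n$ be normal.
\begin{itemize}
\item[(i)] If those of the indices $\n\pm\e_j$ that lie in $\Z_+^r$ are normal,
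then
\[
z\bL_\n=-\bar\beta_\n\bL_\n^*+\sum_{j=1}^r\bar\rho_{\n,j}\bL_{\n+\e_j}.
\]
\item[(ii)] If $\n+\e_k$ is normal, then
$\bL^*_\n=\bL^*_{\n+\e_k}-\bar\alpha_\n\bL_{\n+\e_k}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By~\eqref{eq:I} and~\eqref{eq:K}, the $z^{N-1}$-coefficient of
$\bm K_\n(z,\zeta)$ is $\overline{\bL_\n(\zeta)}$. Compare the
$z^N$-coefficients in~\eqref{eq:CDK} and take complex conjugates.

(ii) The vector
$\bm D=\bL^*_{\n+\e_k}-\bL_\n^*-\bar\alpha_\n\bL_{\n+\e_k}$ lies in
$\cV_{\n+\e_k}$. By~\eqref{eq:I} and~\eqref{eq:II}, we have
$[P,\bm D]=P(0)-P(0)-0=0$ for $P\in\cP_N$, and
$[\Phi_\n,\bm D]=\alpha_\n-0-\alpha_\n=0$. Since $\cP_N$ and $\Phi_\n$ span
$\cP_{N+1}$, normality of $\n+\e_k$ forces $\bm D=\bm0$.
\end{proof}

\end{document}
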